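\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\uF}{\breve{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\chih}{\hat{\chi}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ab}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Rowmotion on fences by counting cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fence is a poset whose Hasse diagram is a path. Elizalde, Plante, Roby, and Sagan encoded the rowmotion orbits of a fence as tilings and deduced a theorem giving homomesies for arbitrary fences. We prove that theorem without any model for the orbits, from one observation: over an orbit, all the edges of a segment separate the ideal from its complement equally often. Following these cuts from step to step gives a short proof of the tiling bijection. It also yields the orbit structure and the homometries for their four families of fences with few segments. One of those homometries turns out to have a single exception.
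\end{abstract}

\section{Introduction}

Our aim is to give a simpler proof of the theorem of Elizalde, Plante, Roby, and Sagan~\cite{EPRS} on homomesies of fences. Let $\al=(\al_1,\ldots,\al_t)$ be a sequence of positive integers with $\al_1,\al_t\ge2$, and put $n=\al_1+\dots+\al_t-1$. The \emph{fence} $F=\uF(\al)$ has elements $x_1,\ldots,x_n$ and covers
\[
x_1\lessdot\cdots\lessdot s_1\gtrdot\cdots\gtrdot s_2\lessdot\cdots\lessdot s_3\gtrdot\cdots,
\qquad\text{where } s_i=x_{\al_1+\dots+\al_i}.
\]
Its maximal chains $S_1,\ldots,S_t$, listed from left to right, are its \emph{segments}. For $0<i<t$ the element $s_i$ is \emph{shared} by $S_i$ and $S_{i+1}$. It is a \emph{peak} if $i$ is odd and a \emph{valley} if $i$ is even. The other elements are \emph{unshared}, and $S_i$ has $\al_i-1$ of them.

In a finite poset $P$, we identify each (lower order) ideal $I$ with the antichain $A=\max I$ of its maximal elements. \emph{Rowmotion} is the bijection
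\[
\rho(A)=\min(P-I);
\]
see~\cite{SW} for its history. An orbit of $\rho$ may thus be viewed as a set of antichains or as a set of ideals. For $x\in P$, let $\chi_x$ and $\chih_x$ be the indicators of $x\in A$ and $x\in I$, respectively. Their sums over $x$ are $\chi=\#A$ and $\chih=\#I$. If $f$ is a statistic and $\cO$ is an orbit, then $f(\cO)$ denotes the sum of $f$ over $\cO$. Following Propp and Roby~\cite{PR}, we call $f$ \emph{$d$-mesic} if $f(\cO)=d\cdot\#\cO$ for every orbit. Following~\cite{EPRS}, we call $f$ \emph{homometric} if $f(\cO)$ depends only on $\#\cO$.

The main general theorem of~\cite{EPRS} is their Theorem~3.1, which is also Theorem~\ref{main} below. (We use the numbering of the arXiv version.) We know of two earlier approaches to it. The original one analyzes how neighboring segments interact in order to build a bijection from orbits to tilings of a cylinder, and then counts tiles. Such tilings were later applied to circular fences~\cite{OR} and rooted trees~\cite{DKLLSS}. The second approach, due to Mertin and Poznanovi\'c~\cite{MP}, uses the toggleability method of Defant, Hopkins, Poznanovi\'c, and Propp~\cite{DHPP}. They write each statistic as a constant plus an explicit weighted sum of toggleability statistics. The identity for antichains is verified in ten cases, and a second case analysis handles ideals.

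The proof given here needs neither a bijection nor weights, and it looks at only one segment at a time. Like~\cite{MP}, it rests on Striker's observation~\cite[Lemma~6.2]{Str} that $\max I$ and $\min(P-I)$ run through the same antichains as $I$ runs through an orbit. The simplification comes from counting \emph{edges} of the Hasse diagram instead of elements. No result from the literature is assumed.

Section~\ref{cuts} carries out this count, and Section~\ref{homs} deduces the main theorem. These two sections contain its entire proof. The later sections show that the same idea also gives the other principal results of~\cite{EPRS}: the tiling bijection in Section~\ref{clocks}, and the four orbit classifications with their homometries in Section~\ref{few}. Section~\ref{open} records what remains open.

\section{Cuts}
\label{cuts}

To treat all segments alike, extend the first and last segments by \emph{phantoms} $s_0=x_0$ and $s_t=x_{n+1}$. A phantom $s_i$ is regarded as lying in every ideal if $i$ is even and in no ideal if $i$ is odd. It lies in no antichain and is not counted by $\chih$. Segment $i$ is now a chain with $\al_i$ edges,
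\[
v_i=s_{i,0}\lessdot s_{i,1}\lessdot\cdots\lessdot s_{i,\al_i}=p_i,
\qquad \{v_i,p_i\}=\{s_{i-1},s_i\},
\]
whose interior elements are the unshared elements of $S_i$. Say that an ideal $I$ \emph{cuts} segment $i$ at $j$ if $s_{i,j}\in I$ and $s_{i,j+1}\notin I$.

\begin{lem}
\label{cut}
Let $I$ be an ideal of $F$, let $A=\max I$, and let $B=\min(F-I)$.
\begin{enumerate}
\item[(a)] An unshared element $s_{i,j}$ is in $A$ if and only if $I$ cuts segment $i$ at $j$. It is in $B$ if and only if $I$ cuts segment $i$ at $j-1$.
\item[(b)] For each $i$, exactly one of the following holds: $I$ cuts segment $i$ at a unique place, or $p_i\in A$, or $v_i\in B$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The only upper cover of $s_{i,j}$ is $s_{i,j+1}$, and its only lower cover is $s_{i,j-1}$.

(b) An ideal cuts the chain once, or contains $p_i$, or omits $v_i$. Since $p_i$ is maximal and $v_i$ is minimal, the last two conditions say that $p_i\in A$ and $v_i\in B$, respectively.
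\end{proof}

Given an orbit $\cO$, put $L=\#\cO$ and $r_i=\chi_{s_i}(\cO)$, so that $r_0=r_t=0$. Let $b_i$ be the number of ideals in $\cO$ that cut segment $i$ at $0$.

\begin{lem}
\label{count}
Every edge of segment $i$ is cut by exactly $b_i$ ideals of $\cO$. Moreover,
\begin{align}
\chi_{s_{i,j}}(\cO)&=b_i &&(0<j<\al_i),\label{eA}\\
L&=\al_ib_i+r_{i-1}+r_i,\label{eL}\\
\chih_{s_{i,j}}(\cO)&=L-\chi_{v_i}(\cO)-jb_i &&(0\le j\le\al_i).\label{eI}
\end{align}
\end{lem}
\begin{proof}
As $I$ runs through $\cO$, the antichains $A$ and $B=\rho(A)$ run through the same set. By Lemma~\ref{cut}(a), the number of cuts at $j$ and the number at $j-1$ therefore both equal $\chi_{s_{i,j}}(\cO)$ for $0<j<\al_i$. This proves the first claim and~\eqref{eA}. Summing Lemma~\ref{cut}(b) over $\cO$ gives~\eqref{eL}. Finally, $I$ omits $s_{i,j}$ exactly when $v_i\in B$ or $I$ cuts one of the $j$ edges below $s_{i,j}$. This gives~\eqref{eI}.
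\end{proof}

For example, $\uF(4,3,4)$ has the orbit
\[
\emptyset,\quad \{x_1,x_7\},\quad \{x_2,x_6,x_8\},\quad \{x_3,x_5,x_9\},\quad \{x_4,x_{10}\},
\]
in which every edge is cut once. The values of $\chih_x(\cO)$ for $x=x_0,\ldots,x_{11}$ are
\[
5,\,4,\,3,\,2,\,1,\,2,\,3,\,4,\,3,\,2,\,1,\,0.
\]

The three formulas in Lemma~\ref{count} were obtained from tilings in~\cite[Lemma~2.3]{EPRS}, where $b_i$ is a number of black tiles. With our definition of $b_i$, equation~\eqref{eL} holds for $\al_i=1$ too.

\section{Homomesies for all fences and for self-dual posets}
\label{homs}

We can now prove the main theorem.

\begin{thm}[{\cite[Theorem 3.1]{EPRS}}]
\label{main}
The following hold for rowmotion on $\uF(\al_1,\ldots,\al_t)$.
\begin{enumerate}
\item[(a)] For unshared $x,y\in S_i$, the statistic $\chi_x-\chi_y$ is $0$-mesic.
\item[(b)] For unshared $x\in S_i$, the statistic $\al_i\chi_x+\chi_{s_{i-1}}+\chi_{s_i}$ is $1$-mesic.
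\item[(c)] For $x=s_{1,j}$ and $y=s_{1,k}$, the statistic $k\chih_x-j\chih_y$ is $(k-j)$-mesic.
\item[(d)] If $s_i$ is a peak, $s_j$ is a valley, and $r_i=r_j$ in every orbit, then $\chih_{s_i}+\chih_{s_j}$ is $1$-mesic.
\item[(e)] If $t$ is odd and every $\al_i$ is even, then every orbit has even size.
\item[(f)] If every $\al_i$ equals $2$, then $\chi$ is $t/2$-mesic.
\end{enumerate}
\end{thm}
\begin{proof}
(a), (b) These are~\eqref{eA} and~\eqref{eL}.

(c) Since $v_1$ is a phantom, \eqref{eI} gives the total $k(L-jb_1)-j(L-kb_1)=(k-j)L$.

(d) By~\eqref{eL} and~\eqref{eI}, the total is $r_i+(L-r_j)=L$.

(e), (f) Summing~\eqref{eL} over $i$ gives $tL=\sum_i\al_ib_i+2\sum_i r_i$. In (e) the right side is even. In (f) it equals $2\chi(\cO)$, by~\eqref{eA}.
\end{proof}

The argument also recovers the strengthening in~\cite{MP}, though not its explicit coefficients. Let $T_x(I)$ be the indicator of $x\in\min(F-I)$ minus that of $x\in\max I$. The proof of Lemma~\ref{count} works with any real weighting of the ideals orthogonal to all the $T_x$, in place of an orbit. By linear algebra, each statistic in (a), (b), (c), and (f) therefore differs from its mean by a linear combination of the $T_x$.

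In Section~\ref{few} we will need the totals of $\chi$ and $\chih$. By~\eqref{eL}, the next formulas depend only on $L$ and the $r_i$.

\begin{cor}
\label{totals}
Let $\delta=1$ if $t$ is even and $\delta=0$ if $t$ is odd. For every orbit,
\[
\chi(\cO)=\sum_{i=1}^t\bigl((\al_i-1)b_i+r_i\bigr),\qquad
\chih(\cO)=\frac{(n-\delta)L}{2}+\frac12\sum_{i=1}^{t-1}(-1)^{i-1}(\al_i+\al_{i+1})r_i.
\]
\end{cor}
\begin{proof}
The first formula follows from~\eqref{eA}. By~\eqref{eI}, the values $\chih_x(\cO)$ along segment $i$ form an arithmetic progression from $L-\chi_{v_i}(\cO)$ to $\chi_{p_i}(\cO)$. Their sum, with both ends given weight $1/2$, is $\al_i\bigl(L+\chi_{p_i}(\cO)-\chi_{v_i}(\cO)\bigr)/2$. Add these sums, use $\sum_i\al_i=n+1$, and subtract the contribution $(1+\delta)L/2$ of the phantoms.
\end{proof}

Now let $P$ be any finite poset with an anti-automorphism $\ka$, and put $\bar I=\ka(P-I)$. A \emph{dihedral orbit} is an orbit of the group generated by rowmotion and $I\mapsto\bar I$.

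\begin{thm}[{\cite[Theorem 3.4]{EPRS}}]
The average of $\chih$ over every dihedral orbit is $\#P/2$.
\end{thm}
\begin{proof}
The map $I\mapsto\bar I$ permutes the dihedral orbit, and $\#I+\#\bar I=\#P$.
\end{proof}

If $A=\max I$, then $\max\bar I=\ka\rho(A)$ and $\min(P-\bar I)=\ka(A)$. Hence $\rho\ka\rho=\ka$. So $\ka$ carries each orbit $\cO$ of antichains to an orbit $\ka(\cO)$, whose ideals are the $\bar I$ for $I\in\cO$.

\section{Clocks and tilings}
\label{clocks}

We next follow the cuts from one step to the next. Attach to segment $i$ a \emph{clock} with values in $\bbZ_{\al_i}$. At an antichain $A$ it reads $j$ if $A$ contains the unshared element $s_{i,j}$, and it reads $0$ if $A$ contains no unshared element of $S_i$. The rule below can also be extracted from Joseph's factorization of rowmotion into antichain toggles~\cite{Jos}.

\begin{lem}
\label{rule}
Consider the step from $A$ to $B=\rho(A)$.
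\begin{enumerate}
\item[(a)] A valley $s_i$ is in $B$ if and only if $A$ misses $S_i\cup S_{i+1}$. A peak $s_i$ is in $A$ if and only if $B$ misses $S_i\cup S_{i+1}$.
\item[(b)] If $v_i\in B$ or $p_i\in A$, then clock $i$ \emph{waits}: it reads $0$ at both $A$ and $B$. Otherwise it \emph{ticks}: its reading increases by $1$.
\item[(c)] A peak $s_i$ is in $B$ if and only if clocks $i$ and $i+1$ both tick to $0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A valley is outside the ideal $I$ generated by $A$ exactly when no element of $A$ is weakly above it. The second statement is dual.

(b) Apply Lemma~\ref{cut}. If segment $i$ is not cut, both readings are $0$. If it is cut at $j$, they are $j$ and $j+1$ modulo $\al_i$.

(c) A peak is minimal in $F-I$ exactly when both edges below it are cut.
\end{proof}

These rules determine $B$ from $A$: first its valleys, then its unshared elements, then its peaks. We say that a shared element \emph{enters} when it lies in $B$.

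Take a horizontal strip with $t$ rows and columns indexed by $\bbZ$. An \emph{$\al$-tiling}~\cite{EPRS} covers it by yellow unit squares, red vertical dominoes, and black horizontal bars of length $\al_i-1$ in row $i$, subject to two conditions.
\begin{enumerate}
\item[(i)] In each row with $\al_i>1$, the tiles that are not red alternate between black and yellow.
\item[(ii)] A column has a domino in rows $i,i+1$ if and only if both of those rows are yellow in the preceding column (for even $i$) or in the following column (for odd $i$).
\end{enumerate}
Horizontal translates are identified. To draw an orbit, list its antichains $A$ periodically as columns. Color row $i$ yellow if $A$ misses $S_i$, red if $A$ contains a shared element of $S_i$, and black otherwise.

\begin{thm}[{\cite[Lemma 2.2]{EPRS}}]
Drawing is a bijection from the orbits of $\uF(\al)$ to the $\al$-tilings.
\end{thm}
\begin{proof}
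Call row $i$ \emph{regular} if it is a concatenation of blocks
\[
\text{yellow},\ (v_i),\ s_{i,1},\ \ldots,\ s_{i,\al_i-1},\ (p_i),
\]
where the red entries in parentheses are optional.

In the drawing of an orbit, (ii) is Lemma~\ref{rule}(a). Each row has a yellow square, since its clock must reach $0$ and each red square is next to a yellow one. After a yellow square, the clock may wait once for $v_i$ to enter. It then ticks $\al_i$ times, arriving at a yellow square or at $p_i$, which is followed by a yellow square. So the rows are regular, and we have an $\al$-tiling.

Conversely, in an $\al$-tiling, label the dominoes in rows $i,i+1$ by $s_i$, and label the squares of each black bar in row $i$ by $s_{i,1},s_{i,2},\ldots$ from left to right. By (ii), each $v_i$ comes just after a yellow square and each $p_i$ just before one. Together with (i), this makes every row regular. A column selects at most one element from each segment, so it is an antichain. Consecutive columns $A,B$ satisfy Lemma~\ref{rule}(a) by (ii). They satisfy (b) and the forward implication of (c) by regularity. If the two clocks at a peak tick to $0$, their squares in $B$ cannot both be yellow, since (ii) would then put the peak in $A$ and make the clocks wait. So the peak is in $B$, and (c) holds. Thus $B=\rho(A)$, and labeling is inverse to drawing.
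\end{proof}

\section{Fences with at most five segments}
\label{few}

For the fences with three to five segments below, the proofs in~\cite{EPRS} prescribe the positions of the red tiles and leave it to the reader to check that these extend to tilings. Running the clocks produces the orbits directly. We write an antichain with no shared element as its tuple of readings.

\begin{thm}[{\cite[Theorem 4.3]{EPRS}}]
Let $g=\gcd(a,b)$ and $\ell=\lcm(a,b)$. The fence $\uF(a,b)$ has $g$ orbits. All but one have size $\ell$, with
\[
\chi(\cO)=\frac{2ab-a-b}{g},\qquad \chih(\cO)=\frac{\ell(a+b-2)}{2}.
\]
The orbit of $\emptyset$ has size $\ell+1$, with
\[
\chi(\cO)=\frac{2ab-a-b}{g}+1,\qquad \chih(\cO)=\frac{(\ell+2)(a+b-2)}{2}+1.
\]
\end{thm}
\begin{proof}
By Lemma~\ref{rule}, rowmotion is translation by $(1,1)$ on $\bbZ_a\times\bbZ_b$, with $\{s_1\}$ inserted just before $(0,0)$. The translation has $g$ cycles, each of length $\ell$. Apply Corollary~\ref{totals} with $b_1=\ell/a$, $b_2=\ell/b$, and $r_1=0$ or $1$.
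\end{proof}

For three segments, we look only at the times when the antichain misses the middle one.

\begin{thm}[{\cite[Theorem 4.4]{EPRS}}]
\label{aba}
Let $g=\gcd(a,b)$, $\ab=a/g$, and $\bb=b/g$. Let $(m,q)$ be the least solution of $m\ab=q\bb+1$ in positive integers. The following hold for $\uF(a,b,a)$.
\begin{enumerate}
\item[(a)] The orbits are as follows.
\[
\begin{array}{l|c|c}
&\text{number}&\text{size}\\ \hline
\text{small}&\ab(g-1)^2&\lcm(a,b)\rule{0pt}{13pt}\\
\text{medium}&q&a(2b-2\bb+m)+g\\
\text{large}&\ab-q&a(2b-\bb+m)+g
\end{array}
\]
\item[(b)] The statistic $\chi$ is homometric.
\item[(c)] The statistic $\chih$ is $n/2$-mesic.
\end{enumerate}
\end{thm}
\begin{proof}
(a) By Lemma~\ref{rule}, rowmotion passes from an antichain $(x,0,z)$ to the next one missing $S_2$ by three moves on $(x,z)\in\bbZ_a^2$, performed in this order.
\begin{enumerate}
\item[(V)] If $z=0$, add $1$ to $x$. (The valley enters, and only clock $1$ ticks.)
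\item[(T)] Add $b$ to both $x$ and $z$. (All three clocks tick $b$ times.)
\item[(P)] If $x=0$, add $1$ to $z$. (The peak leaves, and only clock $3$ ticks.)
\end{enumerate}
Call V or P \emph{active} if its condition holds. An orbit corresponds to a cycle of the process $\mathrm{V,T,P,V,T,P},\ldots$ having $b_2$ T's, $r_1$ active P's, and $r_2$ active V's. Its size is $b\,b_2+r_1+r_2$. Note that T has order $\ab$, preserves residues modulo $g$, and cyclically permutes the multiples of $g$ in $\bbZ_a$.

If $g$ divides neither $x$ nor $z$, then only T ever acts. These $\ab^2(g-1)^2$ pairs form $\ab(g-1)^2$ cycles with $b_2=\ab$, which are the small orbits. Every other cycle has an active move, since T alone would bring a multiple of $g$ to $0$.

For $0\le j<\ab$, start at $(0,-jb)$ just after a P. Choose $k$ with $1\le k\le\ab$ and $(j+k)b+g\equiv0\pmod a$. The process runs as follows.
\begin{itemize}
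\item After $j$ T's we have $z=0$, and $x$ has not returned to $0$. Now V is active $g$ times, at intervals of $\ab$ T's. In between, $g\nmid x$, so P is inactive. We arrive at $(jb+g,0)$.
\item After $k$ more T's we have $x=0$, and V has not been active again. Now P is active $g$ times, at intervals of $\ab$ T's. In between, $g\nmid z$, so V is inactive. We arrive at $(0,kb+g)=(0,-jb)$.
\end{itemize}
This is the first time after the start that a P leaves $x=0$ and $g\mid z$. So we have $\ab$ distinct cycles, with
\[
r_1=r_2=g,\qquad b_2=2(g-1)\ab+j+k.
\]
Together they contain $\ab g=a$ active V's and $a$ active P's. Each of these moves is active at exactly $a$ pairs, so there are no other cycles.

Now $j+k$ is the least integer $u>j$ with $u\bb\equiv-1\pmod{\ab}$, and $q\le\ab$ is the least positive one. Thus $j+k=q$ for the $q$ values $j<q$, and $j+k=q+\ab$ for the other $\ab-q$ values. Substituting $b\ab=a\bb$ and $bq=am-g$ into $b\,b_2+2g$ gives the medium and large sizes.

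(b) The pair $(r_1,r_2)$ is $(0,0)$ on small orbits and $(g,g)$ on all others. If small orbits exist then $g\ge2$, so the other orbits have $b_2>\ab$ and are longer. Hence $L$ determines $r_1$ and $r_2$, and therefore $\chi(\cO)$.

(c) Since $r_1=r_2$, Corollary~\ref{totals} gives $\chih(\cO)=nL/2$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.5]{EPRS}}]
The orbits of $\uF(a,a,a,a)$ are as follows. In particular, $\chi$ and $\chih$ are homometric.
\[
\begin{array}{l|c|c|c|c|c}
&\text{number}&\text{size}&(r_1,r_2,r_3)&\chi(\cO)&\chih(\cO)\\ \hline
\text{small}&(a-1)^3&a&(0,0,0)&4a-4&2a^2-a\rule{0pt}{13pt}\\
\text{medium}&a&a+1&(1,0,1)&4a-2&2a^2+3a-1\\
\text{large}&1&a^2+a+1&(1,a,1)&4a^2-a&2a^3+3a-1\\
\text{gigantic}&a-1&3a^2+a&(a,a,a)&12a^2-11a+2&6a^3-a
\end{array}
\]
\end{thm}
\begin{proof}
If all adjacent readings differ, no clock ever waits. These $a(a-1)^3$ antichains form the small orbits.

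Until the valley enters, clocks $1,2$ and clocks $3,4$ run as independent copies of $\uF(a,a)$. A copy has period $a+1$ if its readings agree and period $a$ otherwise. Suppose that $A$ misses $S_1\cup S_2$ and meets $S_3$. Then the valley does not enter in the next $a+1$ steps, and $S_2$ is first missed again at the end of them. If clocks $3,4$ agree, we have returned to $A$. The $a$ such antichains, namely $\{s_3\}$ and $(0,0,y,y)$ with $y\ne0$, give the medium orbits. If the clocks disagree, we get the first move below, and reflection gives the second:
\begin{align}
(0,0,y,z)&\mapsto(0,0,y+1,z+1)&&\text{if }y\ne0,z,\label{m1}\\
(w,x,0,0)&\mapsto(w+1,x+1,0,0)&&\text{if }x\ne0,w.\label{m2}
\end{align}
Each takes $a+1$ steps, and uses $s_1$ or $s_3$, respectively, once.

From $(w,0,0,z)$ the valley enters, and then all clocks tick $a$ times. This takes $a+1$ steps. If $w$ or $z$ is $-1$, the corresponding peak has now entered, and we take one more step for it to leave:
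\begin{equation}
\label{m3}
(w,0,0,z)\mapsto
\begin{cases}
(w+1,0,0,z+1)&\text{if }w,z\ne-1,\\
(0,0,1,z+2)&\text{if }w=-1\ne z,\\
(w+2,1,0,0)&\text{if }z=-1\ne w,\\
(0,0,0,0)&\text{if }w=z=-1.
\end{cases}
\end{equation}
Starting from $\emptyset$, a total of $a$ moves~\eqref{m3} completes the large orbit. For $0<j<a$ we get the cycle
\[
(0,0,0,j)\xrightarrow[a-j]{\eqref{m3}}(1-j,1,0,0)\xrightarrow[a-1]{\eqref{m2}}(-j,0,0,0)
\xrightarrow[j]{\eqref{m3}}(0,0,1,j+1)\xrightarrow[a-1]{\eqref{m1}}(0,0,0,j),
\]
where the number of moves is written under each arrow. Its antichains missing $S_2\cup S_3$ are the starting points of the moves~\eqref{m3}, and only the first has $w=0$. So these are $a-1$ distinct orbits, of size $(3a-2)(a+1)+2=3a^2+a$.

The sizes found add up to $a^4+3a^2+1$, which is the number of antichains, counted according to whether they have zero, one, or two shared elements. So the list is complete. Corollary~\ref{totals} gives the last two columns, and the four sizes are distinct.
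\end{proof}

The last family needs a small correction. Homometry is asserted in~\cite[Theorem~4.6]{EPRS} without restriction on $a$. But $\uF(2,1,2,1,2)$ has orbits of size $8$ with $\chi(\cO)=15$ and with $\chi(\cO)=16$, namely those of $\{x_4\}$ and $\emptyset$. The rest of that theorem holds for all $a\ge2$.

\begin{thm}
The following hold for $\uF(a,1,a,1,a)$.
\begin{enumerate}
\item[(a)] There are $2a-2$ small orbits of size $a+1$, one medium orbit of size $3a+2$, and $a$ large orbits of size $a^2+2a$.
\item[(b)] The respective values of $\chi(\cO)$ are $3a$, $9a-3$, and $3a^2+3a-2$. Thus $\chi$ is homometric exactly when $a\ge3$.
\item[(c)] For $\ka(x_k)=x_{n+1-k}$, each dihedral orbit is a pair of small orbits, the medium orbit, or a single large orbit.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The chains $S_1,S_3,S_5$ partition the fence. Let $X,Y,Z$ be the heights at which an antichain meets them, with $1$ for the bottom element and $0$ for a missed chain. Regard $X,Z$ as elements of $\bbZ_{a+1}$ and $Y$ as an element of $\bbZ_{a+2}$. By Lemma~\ref{rule}, each height increases by $1$ per step, except that a shared element is skipped in these four cases:
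\[
\begin{array}{lll}
(X,Y):&(a-1,0)\mapsto(0,1),&(a,0)\mapsto(0,2),\\
(Y,Z):&(a,0)\mapsto(0,1),&(a+1,0)\mapsto(0,2).
\end{array}
\]
Call the passage from one triple $(X,0,Z)$ to the next a \emph{lap}. When $Y$ reaches $a$, the third height is $Z-1$ if $X\ne a$ and $Z-2$ if $X=a$. If this value is $0$ then $Y$ is about to skip, and if it is $-1$ then $Z$ skips one step later. So a lap acts on $(X,Z)$ as follows.
\begin{itemize}
\item If $X\ne a$ and $Z\ne1$, the lap has $a+2$ steps. Both $X$ and $Z$ increase by $1$, with $X$ skipping $a$ and $Z$ skipping $1$. Write $W=-Z$, so that $X,W\in\{0,\ldots,a-1\}$. The lap is $(X,W)\mapsto(X+1,W-1)$ modulo $a$. Its $a$ cycles, the level sets of $X+W$ modulo $a$, are the large orbits.
\item For $(X,1)$ with $X\ne a-1,a$, and for $(a,Z)$ with $Z\ne1,2$, the only skip is a single skip of $Y$. The lap has $a+1$ steps and fixes the pair. These are the small orbits.
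\item The remaining pairs form the cycle $(a-1,1)\mapsto(a,1)\mapsto(a,2)\mapsto(a-1,1)$, with laps of $a+1$, $a+1$, and $a$ steps. This is the medium orbit.
\end{itemize}

(b) The total $\chi(\cO)$ is $3L$ minus the number of zero heights in $\cO$. The height $Y$ is zero once per lap. Each of $X,Z$ never skips in a small orbit and skips once in any other, so it is zero $L/(a+1)$ or $(L+1)/(a+1)$ times, respectively. The numbers of zeros are therefore $3$, $9$, and $3a+2$ for the small, medium, and large orbits. This gives the stated values. Two of the three sizes coincide only when $a=2$.

(c) The involution $\ka$ sends $(X,0,Z)$ to $(-Z,0,-X)$. It interchanges the two families of small orbits and preserves the medium orbit. It also preserves each large orbit, since it swaps $X$ and $W$. By the last paragraph of Section~\ref{homs}, the dihedral orbits are the sets $\cO\cup\ka(\cO)$.
\end{proof}

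\section{Open problems}
\label{open}

For $\al=(a,\ldots,a)$, it is conjectured in~\cite[Conjecture~5.4]{EPRS} that $\chi$ is homometric, and that $\chih$ is $n/2$-mesic when $t$ is odd. We do not prove this. By Corollary~\ref{totals}, the second assertion is equivalent to
\[
r_1-r_2+r_3-\cdots-r_{t-1}=0
\]
in every orbit. A related reformulation appears in~\cite{MP}. For $a\ge3$, the first assertion says that $L$ determines $r_1+\cdots+r_{t-1}$.

The moves V, T, and P in the proof of Theorem~\ref{aba}, taken on $\bbZ_a\times\bbZ_c$, describe rowmotion on every three-segment fence $\uF(a,b,c)$.

\begin{question}
Is there a closed formula for the cycle structure of this process when $a\ne c$?
\end{question}

\begin{thebibliography}{99}

\bibitem{DKLLSS}
P.~Dangwal, J.~Kimble, J.~Liang, J.~Lou, B.~E. Sagan, and Z.~Stewart,
Rowmotion on rooted trees, arXiv:2208.12155.

\bibitem{DHPP}
C.~Defant, S.~Hopkins, S.~Poznanovi\'c, and J.~Propp,
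Homomesy via toggleability statistics,
\emph{Comb. Theory} 3(2) (2023), Paper 14.

\bibitem{EPRS}
S.~Elizalde, M.~Plante, T.~Roby, and B.~E. Sagan,
Rowmotion on fences,
\emph{Algebr. Comb.} 6(1) (2023), 17--36; arXiv:2108.12443.

\bibitem{Jos}
M.~Joseph,
Antichain toggling and rowmotion,
\emph{Electron. J. Combin.} 26(1) (2019); arXiv:1709.09331.

\bibitem{OR}
E.~Kantarc\i{} O\u{g}uz and M.~Ravichandran,
Rank polynomials of fence posets are unimodal, arXiv:2112.00518.

\bibitem{MP}
A.~Mertin and S.~Poznanovi\'c,
Toggleability spaces of fences,
\emph{Electron. J. Combin.} 31(4) (2024), Paper 4.46; arXiv:2406.02493.

\bibitem{PR}
J.~Propp and T.~Roby,
Homomesy in products of two chains,
\emph{Electron. J. Combin.} 22(3) (2015), Paper 3.4.

\bibitem{Str}
J.~Striker,
The toggle group, homomesy, and the Razumov--Stroganov correspondence,
\emph{Electron. J. Combin.} 22(2) (2015), Paper 2.57.

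\bibitem{SW}
J.~Striker and N.~Williams,
Promotion and rowmotion,
\emph{European J. Combin.} 33 (2012), 1919--1942.

\end{thebibliography}

\end{document}
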